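# Large deviations of invariant measures for fractional reaction–diffusion equations on $\mathbb R^n$ with an arbitrary set of equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved a large deviation principle (LDP) for the invariant measures of a fractional reaction–diffusion equation on $\mathbb R^n$ with multiplicative noise. They assume that the reaction exponent satisfies $p>4$ and that the deterministic flow is a strict contraction. We prove a criterion that contains their theorem and allows every $p>2$. For smooth reaction terms it gives the LDP with no assumption on the number, stability or nondegeneracy of the equilibria. The noise need only act on an arbitrarily small ball, and finitely many Brownian motions suffice. The rate function is a limit of Freidlin–Wentzell tree formulas. The result covers equations with uncountably many Freidlin–Wentzell equivalence classes.

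## 1. Introduction

### 1.1 Setting

Let $n\ge1$, $\alpha\in(0,1)$, $\lambda>0$ and $A=(-\Delta)^\alpha+\lambda$. Let $H=L^2(\mathbb R^n)$, with norm $\|\cdot\|$ and open balls $B_H(y,r)$. Let $V=H^\alpha(\mathbb R^n)$, with $\|u\|_V=\|A^{1/2}u\|$. We write $\|\cdot\|_p$ for the $L^p$ norm. For $\varepsilon\in(0,1]$ consider

$$du+\mathcal R(u)\,dt=\sqrt\varepsilon\sum_{k\ge1}\sigma_k(x,u)\,dW_k,\qquad \mathcal R(u)=Au+F(\cdot,u)-g,\tag{1.1}$$

where the $W_k$ are independent Brownian motions. The following hypothesis is in force throughout.

**(H)** We have $g\in H$ and $p>2$. The function $F$ is continuous, the $\sigma_k$ are measurable, and

$$F(x,s)s\ge\lambda_1|s|^p-\psi_1(x),\qquad |F(x,s)|\le C|s|^{p-1}+\psi_3(x),\tag{1.2}$$

$$(F(x,s)-F(x,s'))(s-s')\ge\lambda_2|s-s'|^p-\beta|s-s'|^2,\tag{1.3}$$

$$(\sigma_k(\cdot,0))_k\in L^2(\mathbb R^n;\ell^2),\qquad|\sigma_k(x,s)-\sigma_k(x,s')|\le c_k\kappa(x)|s-s'|.$$

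Here $\lambda_1,\lambda_2>0$, $\beta\ge0$, $0\le\psi_1\in L^1$, $\psi_3\in L^{p/(p-1)}$, $\sum c_k^2\le1$ and $\kappa\in L^2\cap L^\infty$.

These are the autonomous structural hypotheses of [15], with $p>4$ relaxed to $p>2$.

Define the Hilbert–Schmidt operator $\sigma(u):\ell^2\to H$ by $\sigma(u)\xi=\sum_k\xi_k\sigma_k(\cdot,u)$. A *control* is an element $v$ of $L^2(0,\infty;\ell^2)$. Its norm is $|v|_2$ and its action is $\mathcal A(v)=\frac12|v|_2^2$. Controls on finite intervals are extended by zero. Let $u_v(\cdot,y)$ solve

$$\dot u+\mathcal R(u)=\sigma(u)v,\qquad u(0)=y\in H.$$

This equation and (1.1) are well posed in $C([0,T];H)\cap L^2(0,T;V)\cap L^p(0,T;L^p)$, and the solutions $u^\varepsilon(\cdot,y)$ of (1.1) form a Feller Markov family [12, 13].

The set of equilibria and the quasipotential are

$$\mathcal E=\{e\in V\cap L^p:\mathcal R(e)=0\},\qquad Q(y,z)=\lim_{r\downarrow0}\inf\{\mathcal A(v):T>0,\ \|u_v(T,y)-z\|<r\}.$$

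All LDPs have speed $1/\varepsilon$. A rate function is *good* if its sublevel sets are compact.

### 1.2 Previous results

For (1.1), the best result known to me is that of Wang and Yang [15, Theorem 5.6], which followed the additive-noise result [14]. If $p>4$ and $\lambda>\beta$, the deterministic flow contracts to a single equilibrium $\bar u$, and the invariant measures satisfy the LDP with rate function $Q(\bar u,\cdot)$.

Liu, Tang and Zhang [7] treat SPDEs with locally monotone coefficients, again by contraction. Bai, Feng and Zhao [1] remove contraction in an abstract framework. They require a single globally attracting equilibrium and compactness of the dynamics at a fixed positive time.

For several equilibria, the finite-dimensional theory of Freidlin and Wentzell [5, Chapter 6] requires the limit sets to lie in finitely many equivalence classes, where $a\sim b$ means $Q(a,b)=Q(b,a)=0$. Martirosyan [8] proved the LDP for a damped wave equation on a bounded domain, with finitely many equilibria and additive noise in every mode. Puhalskii's abstract theorem [10] allows a locally finite set of equilibria and assumes exact local controllability at small cost.

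### 1.3 New results

Let $D\subset\mathcal E$ be finite. For $a\in D$, let $w_D(a)$ be the minimum of $\sum_{(b\to c)}Q(b,c)$ over all spanning trees of $D$ with edges directed towards $a$. Put $U_D=w_D-\min_Dw_D$.

We say that **(FW)** holds if the following three statements are true.

1. The set $\mathcal E$ is nonempty and compact, and $Q$ is finite and continuous on $\mathcal E\times\mathcal E$.
2. For any finite sets $D_j\subset\mathcal E$ converging to $\mathcal E$ in Hausdorff distance, the limit
$$U(e)=\lim_{j\to\infty}\min_{a\in D_j}\,[U_{D_j}(a)+Q(a,e)]$$
exists uniformly on $\mathcal E$ and does not depend on the choice of $(D_j)$.
3. Equation (1.1) has an invariant probability measure for each $\varepsilon\in(0,1]$. *Every* family $(\mu^\varepsilon)$ of such measures satisfies the LDP in $H$ with the good rate function
$$J(z)=\min_{e\in\mathcal E}\,[U(e)+Q(e,z)].$$

The main theorem uses two further hypotheses. Both concern only the coefficients.

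**(R$_k$)** The functions $g$, $F(\cdot,0)$ and $\sum_i\sigma_i(\cdot,0)^2$ are bounded. Moreover $F(x,\cdot)\in C^k$, and each derivative $\partial_s^jF$ of finite order $j\le k$ is bounded on $\mathbb R^n\times[-r,r]$ for every $r$.

**(N)** There is an open ball $B\subset\mathbb R^n$ such that, for all $u,\varphi\in H$, the equality $\sigma(u)^*\varphi=0$ implies $\varphi=0$ a.e. in $B$.

**Theorem A.** *Assume (H), (R$_\infty$) and (N). Then (FW) holds. Moreover, for every sufficiently large $m$, (FW) holds for the equation driven only by $W_1,\dots,W_m$, with its own quasipotential.*

For example, take $g=0$ and $F=s^3-c(x)s$, with any $c\in C_c(\mathbb R^n)$. Take $\sigma_k=2^{-k}\phi_k(x)\sqrt{1+s^2}$, where $|\phi_k|\le1$ and the $\phi_k$ span a dense subspace of $C_0(B)$. Section 6 gives examples with uncountably many equivalence classes.

Some hypothesis on the noise is necessary. If $\sigma$ vanishes at two equilibria $a\neq b$, then a family alternating between the invariant measures $\delta_a$ and $\delta_b$ satisfies no LDP.

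Theorem A follows from a criterion that needs neither (R$_k$) nor (N). Its hypotheses are stabilizability, communication and a Sard property.

**(S)** For each $e\in\mathcal E$ there are $\tau\in\mathbb N$ and $r,K>0$ with the following property. If $y,y'\in B_H(e,r)$ and $v$ is a control on $[0,\tau]$ with $|v|_2<r$, then some control $v'$ on $[0,\tau]$ satisfies
$$|v'-v|_2\le K\|y'-y\|,\qquad\|u_{v'}(\tau,y')-u_v(\tau,y)\|\le\tfrac12\|y'-y\|.$$

**(C)** $Q(a,b)<\infty$ for all $a,b\in\mathcal E$.

**(Z)** If $f:\mathcal E\to\mathbb R$ satisfies $|f(a)-f(b)|\le Q(a,b)+Q(b,a)$ for all $a,b$, then $f(\mathcal E)$ is Lebesgue null.

**Theorem B.** *Assume (H), (S), (C) and (Z). Then (FW) holds.*

**Corollary C.** *Assume (H) and $\lambda>\beta$. Then $\mathcal E=\{\bar u\}$ and (FW) holds with $J=Q(\bar u,\cdot)$.*

Thus Theorem B contains [15, Theorem 5.6] and extends it to all $p>2$. The separate result of [15] on trajectory large deviations, uniform over all of $H$, is neither used nor improved here.

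**Method.** Following Puhalskii [10], we pass to a subsequential rate function and derive balance equations for it. Since exact controllability is unavailable, we use a shadowing argument. Feedback stabilization was used for a related purpose in [8]. We then show that (Z) makes the balance equations uniquely solvable. Condition (Z) is modelled on the smallness of the Mather quotient studied by Fathi, Figalli and Rifford [4]. We verify it by a finite-dimensional reduction. Conditions (S) and (C) come from unique continuation for the fractional Laplacian [6].

## 2. The controlled equation

Fix a smooth function $\rho:\mathbb R^n\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Put $\rho_L=\rho(\cdot/L)$, and write $o_L(1)$ for constants that tend to $0$ as $L\to\infty$.

We have $\|\sigma(u)-\sigma(u')\|_{HS}\le\|\kappa\|_\infty\|u-u'\|$. Since $\kappa\in L^{2p/(p-2)}$, Hölder's inequality also gives

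$$\|\sigma(u)\|_{HS}^2\le C(1+\|u\|_p^2),\qquad\|\rho_L\sigma(u)\|_{HS}^2\le o_L(1)(1+\|u\|_p^2).\tag{2.1}$$

Insert the identity $(s-s')(r^2s-r'^2s')=(rs-r's')^2-ss'(r-r')^2$ into the Gagliardo form of $(-\Delta)^\alpha$. Since $\int(\rho_L(x)-\rho_L(x'))^2|x-x'|^{-n-2\alpha}dx'\le CL^{-2\alpha}$, we get

$$\langle Au,\rho_L^2u\rangle\ge\lambda\|\rho_Lu\|^2-CL^{-2\alpha}\|u\|^2.\tag{2.2}$$

Finally, suppose $\dot\phi_i+\mathcal R(\phi_i)=f_i$ for $i=1,2$, with $\phi_1(0)=\phi_2(0)$. Then (1.3) and Gronwall's inequality give

$$\sup_{t\le T}\|\phi_1(t)-\phi_2(t)\|\le C_T\|f_1-f_2\|_{L^2(0,T;H)},\tag{2.3}$$

where $C_T$ depends only on $T$ and $\beta$.

**Lemma 1.** *Consider initial values and controls of norm at most $N$. Constants may depend on $N$.*

*(a) For $u=u_v(\cdot,y)$ and all $t\ge0$, we have $\|u(t)\|^2+\int_t^{t+1}(\|u\|_V^2+\|u\|_p^p)\le C$.*

*(b) For $w=u_{v'}(\cdot,y')-u_v(\cdot,y)$,*
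$$\sup_{t\le T}\|w(t)\|+\|w\|_{L^2(0,T;V)}\le C_T(\|y'-y\|+|v'-v|_2).$$

*(c) If $y_j\to y$ strongly and $v_j\to v$ weakly, then $u_{v_j}(\cdot,y_j)\to u_v(\cdot,y)$ in $C([0,T];H)$.*

*(d) If $T_j\to\infty$, then every sequence $u_{v_j}(T_j,y_j)$ is relatively compact in $H$.*

*Proof.* (a) Testing with $u$ gives
$$\tfrac d{dt}\|u\|^2+\|u\|_V^2+2\lambda_1\|u\|_p^p\le C+C|v|^2(1+\|u\|^2).$$
Use $\|u\|_V^2\ge\lambda\|u\|^2$, the bound $\int_0^\infty|v|^2\le N^2$, and Gronwall's inequality.

(b) This follows from (a) and
$$\tfrac12\tfrac d{dt}\|w\|^2+\|w\|_V^2\le(\beta+\|\kappa\|_\infty|v'|)\|w\|^2+(v'-v,\sigma(u_v)^*w)_{\ell^2}.\tag{2.4}$$

(c) The differences $w_j$ are bounded in $C([0,T];H)$. Their derivatives are bounded in $L^{p/(p-1)}(0,T;(V\cap L^p)^*)$. By Arzelà–Ascoli, every subsequence has a further subsequence along which $w_j(t)$ converges weakly in $H$ for every $t$.

The operators $\sigma(u_v(t))^*$ are compact and uniformly bounded. Hence $\sigma(u_v)^*w_j$ converges strongly in $L^2(0,T;\ell^2)$ along this subsequence. It follows that $\int_0^t(v_j-v,\sigma(u_v)^*w_j)\to0$ uniformly for $t\le T$. Now integrate (2.4) and apply Gronwall's inequality.

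(d) Test with $\rho_L^2u$. By (1.2), (2.2) and (a),
$$\tfrac d{dt}\|\rho_Lu\|^2\le(-\lambda+C|v|^2)\|\rho_Lu\|^2+o_L(1).$$
Thus $\|\rho_Lu(t)\|^2\le Ce^{-\lambda t}+o_L(1)$. By (a) there are $t_j\in[T_j-1,T_j]$ such that $u_{v_j}(t_j,y_j)$ is bounded in $V$. Rellich's theorem and the tail bound make this sequence relatively compact in $H$. Restart at $t_j$ and apply (c). ∎

Testing $\mathcal R(e)=0$ with $e$ shows that $\mathcal E$ is bounded. It is closed by (b), and hence **compact** by (d).

Part (b) also gives
$$Q(y,z)\le Q(y,y')+Q(y',z).$$
Indeed, a control that steers $y'$ into an open ball does the same for all points close to $y'$.

**Lemma 2.** *Let $\mathcal K\subset H$ be compact and let $N,r>0$. There is an integer $M$ with the following property. If $|v|_2\le N$ and $u=u_v(\cdot,y)$ stays in $\mathcal K$ for all time, then $\operatorname{dist}(u(j),\mathcal E)\ge r$ for at most $M$ integers $j\ge0$.*

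*Proof.* On $V\cap L^p$ put
$$\Phi(u)=\tfrac12\|u\|_V^2+\int_{\mathbb R^n}\int_0^{u(x)}F(x,s)\,ds\,dx-(g,u),$$
and put $\Phi=\infty$ elsewhere in $H$. By (1.2) and (1.3), the functional $\Phi_\beta=\Phi+\frac\beta2\|\cdot\|^2$ is convex, continuous and coercive on $V\cap L^p$, with derivative $\mathcal R(u)+\beta u$. It is therefore lower semicontinuous and bounded below on $H$.

We use Brézis' theorem [2, Théorème 3.6]. For $f\in L^2(0,T;H)$ and an initial value with $\Phi_\beta<\infty$, the solution of $\dot u+\partial\Phi_\beta(u)\ni f$ satisfies $\dot u\in L^2(0,T;H)$ and $\|\dot u\|^2+\frac d{dt}\Phi_\beta(u)=(f,\dot u)$, with $\Phi_\beta(u)$ absolutely continuous.

By Lemma 1(a) there is $t_0\in(0,1)$ with $\Phi(u(t_0))\le C$. Apply the theorem from time $t_0$ with $f=\beta u+\sigma(u)v$. By monotonicity its solution is our $u$. Hence
$$\|\dot u\|^2+\tfrac d{dt}\Phi(u)=(\sigma(u)v,\dot u).\tag{2.5}$$
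Since $u$ is bounded in $H$, we obtain $\int_1^\infty(\|\dot u\|^2+|v|^2)\le C(\mathcal K,N)$.

There is $c>0$, independent of the trajectory, such that $\int_j^{j+1}(\|\dot u\|^2+|v|^2)\ge c$ whenever $j\ge1$ and $\operatorname{dist}(u(j),\mathcal E)\ge r$. Otherwise compactness of $\mathcal K$ and Lemma 1(b) would produce a constant uncontrolled solution outside $\mathcal E$. Any integer $M\ge1+C/c$ works. ∎

## 3. Subsequential large deviations

Let $d_T$ be the distance in $C([0,T];H)$. The next lemma is standard (compare [13, 15]).

**Lemma 3.** *For all $T,N,\delta>0$, $s\ge0$ and every control $v$,*
$$\liminf_{\varepsilon\to0}\varepsilon\log\inf_{\|y\|\le N}P\big(d_T(u^\varepsilon(\cdot,y),u_v(\cdot,y))<\delta\big)\ge-\mathcal A(v),\tag{3.1}$$
$$\limsup_{\varepsilon\to0}\varepsilon\log\sup_{\|y\|\le N}P\big(d_T(u^\varepsilon(\cdot,y),\{u_{v'}(\cdot,y):\mathcal A(v')\le s\})\ge\delta\big)\le-s.\tag{3.2}$$

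*Proof.* By [11, Theorem 2.13], two facts suffice. The first is compactness of the sets of controlled paths in (3.2), which follows from Lemma 1(c). The second is that $w=u_v^\varepsilon-u_v\to0$ in probability in $C([0,T];H)$, uniformly over $\|y\|\le N$ and progressively measurable controls with a given almost sure bound on $|v|_2$. Here $u_v^\varepsilon$ solves (1.1) with the additional drift $\sigma(u)v$.

Stop when $\|w\|$ reaches $1$. Until then, $\|\sigma(u_v^\varepsilon)\|_{HS}\le C$ by Lemma 1(a). Itô's formula, (1.3) and Gronwall's inequality give, for the stopped process,
$$\sup\|w\|^2\le C\big(\varepsilon+\sqrt\varepsilon\sup|\mathcal M|\big),$$
where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_T\le C$. Doob's inequality proves the second fact. ∎

**Lemma 4.** *Invariant measures exist for every $\varepsilon\in(0,1]$. If $\varepsilon_j\to0$ and the $\mu^{\varepsilon_j}$ are invariant, then a subsequence satisfies an LDP in $H$ with a good rate function.*

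*Proof.* Start (1.1) at $0$. Itô's formula, (2.1) and $p>2$ give $t^{-1}\int_0^tE(\|u\|_V^2+\|u\|_p^p)\le C$. Itô's formula for $\|\rho_Lu\|^2$, with (2.1) and (2.2), then gives $t^{-1}\int_0^tE\|\rho_Lu\|^2\le o_L(1)$. The time averages of the laws are therefore tight, and the Krylov–Bogoliubov theorem applies.

Next let $Y=1+\|u\|^2$ and $m=1/\varepsilon$. By (1.2), (2.1) and convexity, the drift of $Y^m$ is at most
$$mY^{m-1}\big[-2\langle\mathcal R(u),u\rangle+2\|\sigma(u)\|_{HS}^2\big]\le\lambda mY^{m-1}(C_0-Y)\le\lambda(C_0^m-Y^m),$$
with $C_0$ independent of $\varepsilon$. By localization, $EY(t)^m\le e^{-\lambda t}Y(0)^m+C_0^m$ for deterministic initial data. Hence any invariant $\mu^\varepsilon$ satisfies
$$\int (Y^m\wedge k)\,d\mu^\varepsilon\le\int\big((e^{-\lambda t}Y^m+C_0^m)\wedge k\big)\,d\mu^\varepsilon.$$
Letting $t\to\infty$ and then $k\to\infty$ gives $\int Y^{1/\varepsilon}d\mu^\varepsilon\le C_0^{1/\varepsilon}$. So for each $s>0$ there is $N$ with $\mu^\varepsilon(\|u\|>N)\le e^{-s/\varepsilon}$ for all $\varepsilon$.

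Fix $\delta>0$. For some integer $T$, the set $\{u_v(T,y):\|y\|\le N,\ \mathcal A(v)\le s\}$ is covered by finitely many $\delta$-balls. Otherwise we could choose one point for each $T$ to form a $\delta$-separated sequence, contradicting Lemma 1(d). By invariance and (3.2), some finite union $G$ of $2\delta$-balls satisfies
$$\limsup_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon(G^c)\le-s.$$

Here $s$ and $\delta$ are arbitrary, and each single measure is tight. So for every $s>0$ and $i\ge1$ there is a finite union $G_i$ of closed balls of radius $1/i$ with $\mu^{\varepsilon_j}(G_i^c)\le e^{-(s+i)/\varepsilon_j}$ for all $j$. The set $\bigcap_iG_i$ is compact, and its complement has measure at most $e^{-s/\varepsilon_j}$.

Thus the sequence is exponentially tight. Such a sequence has a subsequence satisfying an LDP with a good rate function [3, Lemma 4.1.23]. ∎

Until the end of Section 4, fix such a subsequence and call its rate function $I$. Limits in $\varepsilon$ are taken along it. Let $u_*^\varepsilon$ be the stationary solution with marginal law $\mu^\varepsilon$.

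**Lemma 5.** *The processes $u_*^\varepsilon$ satisfy the LDP in $C([0,T];H)$ with the good rate function*
$$\mathcal I_T(\phi)=\min\{I(y)+\mathcal A(v):u_v(\cdot,y)=\phi\text{ on }[0,T]\},$$
*where $\min\emptyset=\infty$. Consequently, for all $T>0$,*
$$I(z)=\min\{I(y)+\mathcal A(v):u_v(T,y)=z\}.\tag{3.3}$$

*Proof.* Goodness and attainment of the minimum follow from Lemma 1(c). For the lower bound near $u_v(\cdot,y)$, restrict the initial value to a small ball around $y$ and use (3.1) and Lemma 1(b).

For the upper bound, let $\mathcal C$ be closed, $0<h<\inf_{\mathcal C}\mathcal I_T$ and $\gamma>0$. If $I(y)\le h$, the compact set $\{u_v(\cdot,y):\mathcal A(v)\le h-I(y)\}$ is disjoint from $\mathcal C$. By Lemma 1(b), (3.2) and lower semicontinuity of $I$, some open ball $O_y$ around $y$ satisfies
$$\limsup\varepsilon\log\sup_{y'\in O_y}P(u^\varepsilon(\cdot,y')\in\mathcal C)\le I(y)-h,\qquad\limsup\varepsilon\log\mu^\varepsilon(O_y)\le\gamma-I(y).$$
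Finitely many of these balls cover $\{I\le h\}$. The complement of their union is a closed set on which $I>h$. Hence $\limsup\varepsilon\log P(u_*^\varepsilon\in\mathcal C)\le\gamma-h$.

Finally, (3.3) follows from stationarity, the contraction principle and uniqueness of rate functions. ∎

Call a pair $(y,v)$ *$h$-admissible* if $I(y)+\mathcal A(v)\le h$. By (3.3), the pair $(u_v(t,y),v(t+\cdot))$ is then $h$-admissible for every $t$. The trajectory thus stays in the compact set $\{I\le h\}$, and Lemma 2 applies with some $M=M(h,r)$. In particular, $\mathcal E\ne\emptyset$.

## 4. Proof of Theorem B

### 4.1 Consequences of stabilizability

**Lemma 6.** *Assume (S).*

*(a) There are $r_0,K_0>0$ such that $Q(y,a)\le K_0\|y-a\|^2$ whenever $a\in\mathcal E$ and $\|y-a\|\le r_0$.*

*(b) Let $e,\tau,r,K$ be as in (S). Suppose $m\ge1$, $y_0,\dots,y_m\in B_H(e,r/2)$, $y_m\in\mathcal E$, and*
$$\|u_0(\tau,y_i)-y_{i+1}\|\le\eta\le r/4\qquad(0\le i<m).$$
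*Then $Q(y_0,y_m)\le4K^2m\eta^2$.*

*Proof.* (a) Suppose $a\in B_H(e,r/2)$ and $\|y-a\|\le r/2$. Apply (S) repeatedly, with the constant path $a$ and $v=0$ as reference. The distance to $a$ is at least halved at each step. The total action is at most $\frac12K^2\|y-a\|^2\sum_{i\ge0}4^{-i}$. Compactness of $\mathcal E$ gives uniform constants.

(b) Put $y_i=y_m$ for $i>m$, and $y_0'=y_0$. Let $y_{i+1}'=u_{v_i}(\tau,y_i')$, where $v_i$ is given by (S) for the pair $y_i,y_i'$ and $v=0$.

The distances $d_i=\|y_i'-y_i\|$ satisfy $d_{i+1}\le d_i/2+\eta$ for $i<m$, and $d_{i+1}\le d_i/2$ for $i\ge m$. Thus $d_i\le2\eta$, so (S) applies at every step, and $y_i'\to y_m$. The total action is at most $\frac12K^2\sum d_i^2\le4K^2m\eta^2$. ∎

By (a), (C) and the triangle inequality, $Q$ is finite and continuous on $\mathcal E\times\mathcal E$. This proves part 1 of (FW).

**Lemma 7.** *Assume (S). Let $(y_j,v_j)$ be $h$-admissible and let $T_j>0$ be arbitrary. If $y_j\to e\in\mathcal E$ and $u_{v_j}(T_j,y_j)\to z$, then $I(e)+Q(e,z)\le h$.*

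*Proof.* We first show that admissible trajectories can be shadowed for all time.

Cover $\mathcal E$ by finitely many balls $B_H(e_i,r_i/3)$, with constants $\tau_i,r_i,K_i$ from (S). Put $r=\min r_i/3$, $\tau=\max\tau_i$ and $K=\max K_i$.

Let $(y,v)$ be $h$-admissible and $u=u_v(\cdot,y)$. Call an integer $k\ge0$ *good* if
$$\operatorname{dist}(u(k),\mathcal E)<r\quad\text{and}\quad\int_k^{k+\tau}|v|^2<r^2,$$
and *bad* otherwise. At most $M'=M(h,r)+2h\tau/r^2$ integers are bad.

Given $\tilde y$ with $d=\|\tilde y-y\|$ small, construct $\tilde v$ and $\tilde u=u_{\tilde v}(\cdot,\tilde y)$ in steps, starting at $k=0$.

* If $k$ is bad, use $\tilde v=v$ on $[k,k+1]$. By (2.4), the distance $\|\tilde u-u\|$ grows by at most a factor $C_1=C_1(h)\ge1$.
* If $k$ is good, then $u(k)\in B_H(e_i,2r_i/3)$ for some $i$. Use (S) on $[k,k+\tau_i]$. The distance is at least halved.

If $C_1^{M'}d<r$, the distance is below $r$ at the start of every step, so (S) does apply. At the start of the $l$-th good step, $l=0,1,\dots$, it is at most $2^{-l}C_1^{M'}d$. Summing the corrections to the control, and using Lemma 1(b) within each step, we get
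$$|\tilde v-v|_2+\sup_{t\ge0}\|\tilde u(t)-u(t)\|\le C(h)\,d.$$

Apply this to $(y_j,v_j)$ with $\tilde y=e$. Then $u_{\tilde v_j}(T_j,e)\to z$ and $\mathcal A(\tilde v_j)-\mathcal A(v_j)\to0$. Hence $Q(e,z)\le\liminf\mathcal A(v_j)$. Since also $I(e)\le\liminf I(y_j)$, the lemma follows. ∎

### 4.2 The balance equations

For a continuous function $U:\mathcal E\to\mathbb R$ and nonempty compact sets $E_1,E_2\subset\mathcal E$, put
$$U[E_1\to E_2]=\min_{a\in E_1,\,b\in E_2}[U(a)+Q(a,b)].$$
Consider the following conditions.

* **(B1)** $\min U=0$, and $U(b)\le U(a)+Q(a,b)$ for all $a,b\in\mathcal E$.
* **(B2)** $U[E_1\to E_2]=U[E_2\to E_1]$ for every partition of $\mathcal E$ into two nonempty compact sets.

By (C) and Lemma 6(a), the functions satisfying (B1) are uniformly bounded and equicontinuous.

**Step 1: $I$ is determined by its values on $\mathcal E$.** We claim that
$$I(z)=\min_{e\in\mathcal E}[I(e)+Q(e,z)].\tag{4.1}$$
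The inequality "$\le$" follows from (3.3) and lower semicontinuity of $I$.

Conversely, let $h=I(z)<\infty$ and $r>0$. By (3.3), some $h$-admissible trajectory is at $z$ at time $M(h,r)+1$. By Lemma 2, it is within $r$ of $\mathcal E$ at an earlier integer time. Restart it there and let $r\to0$. Compactness of $\mathcal E$ and Lemma 7 give $e\in\mathcal E$ with $I(e)+Q(e,z)\le h$.

This proves (4.1). Since $\min I=0$, the restriction $I|_{\mathcal E}$ satisfies (B1).

**Step 2: $I|_{\mathcal E}$ satisfies (B2).** Fix a partition and put $h=I[E_1\to E_2]$. Let $O_1,O_2$ be the open $r$-neighbourhoods of $E_1,E_2$, with $r$ so small that their closures are disjoint.

Let $G_{12}^j$ be the event that $u_*^\varepsilon(j)\in O_1$ and that the next visit to $O_1\cup O_2$ at an integer time exists and is a visit to $O_2$. Define $G_{21}^j$ symmetrically. Occurrences of the two kinds alternate, so
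$$\Big|\sum_{0\le j<m}(1_{G_{12}^j}-1_{G_{21}^j})\Big|\le1\quad\text{for all }m.$$
Stationarity therefore gives $P(G_{12}^0)=P(G_{21}^0)$.

For $\gamma>0$, some $(h+\gamma)$-admissible trajectory runs from a point of $E_1$ into $O_2$. By first waiting at the initial equilibrium, we may take its duration to be an integer $m$. We have
$$P(u_*^\varepsilon(0)\in O_1,\ u_*^\varepsilon(m)\in O_2)\le mP(G_{12}^0).$$
The lower bound in Lemma 5, followed by $\gamma\to0$, gives
$$\liminf\varepsilon\log P(G_{21}^0)\ge-h.\tag{4.2}$$

Let $M=M(h,r)$. Let $\mathcal C\subset C([0,M+1];H)$ be the closed set of paths $\phi$ with $\phi(0)\in\overline{O_2}$ that satisfy one of the following:

* $\phi(j)\in\overline{O_1}$ for some $j\in\{1,\dots,M+1\}$;
* $\phi(j)\notin O_1\cup O_2$ for all $j\in\{1,\dots,M+1\}$.

On $G_{21}^0$ we have $u_*^\varepsilon\in\mathcal C$. By (4.2) and Lemma 5, $\mathcal C$ contains an $h$-admissible trajectory. Lemma 2 excludes the second alternative for this trajectory, so it runs from $\overline{O_2}$ to $\overline{O_1}$.

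Let $r\to0$. Lemma 7 gives $b\in E_2$ and $a\in E_1$ with $I(b)+Q(b,a)\le h$. Thus $I[E_2\to E_1]\le I[E_1\to E_2]$, and symmetry gives equality.

**Step 3: (B1) and (B2) have at most one solution.** Let $U_1,U_2$ be solutions and put $f=U_1-U_2$. By (B1),
$$|f(a)-f(b)|\le Q(a,b)+Q(b,a).$$
Suppose $f$ is not constant. By (Z) there is $c\in(\min f,\max f)\setminus f(\mathcal E)$. The sets $E_1=\{f<c\}$ and $E_2=\{f>c\}$ are compact and partition $\mathcal E$. Then
$$U_1[E_1\to E_2]<U_2[E_1\to E_2]+c=U_2[E_2\to E_1]+c<U_1[E_2\to E_1],$$
which contradicts (B2). So $f$ is constant, and $f=0$ because both minima vanish.

Call the unique solution $U$. By Steps 1–3, every subsequential rate function equals $J=\min_e[U(e)+Q(e,\cdot)]$. By Lemma 4, the whole family satisfies the LDP with this good rate function.

**Step 4: the tree formula.** Let $D\subset\mathcal E$ be finite. Consider the Markov chain on $D$ with transition probabilities $p_\varepsilon(a,b)=|D|^{-1}e^{-Q(a,b)/\varepsilon}$ for $a\ne b$.

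By the Markov chain tree formula [5, Chapter 6, Lemma 3.1], its stationary law $\pi_\varepsilon(a)$ is proportional to the sum, over trees directed towards $a$, of the products of the transition probabilities. Hence $-\varepsilon\log\pi_\varepsilon\to U_D$. The inequality $\pi_\varepsilon(b)\ge\pi_\varepsilon(a)p_\varepsilon(a,b)$ gives (B1) on $D$. Equality of the two stationary fluxes across a cut gives (B2) on $D$.

The functions $\hat U_j=\min_{a\in D_j}[U_{D_j}(a)+Q(a,\cdot)]$ therefore extend $U_{D_j}$ and satisfy (B1) on $\mathcal E$. They form a relatively compact subset of $C(\mathcal E)$, and every limit point satisfies (B1).

Every limit point also satisfies (B2). Indeed, $Q$ is continuous, and $D_j\cap E_i\to E_i$ in Hausdorff distance for any partition into compact sets $E_1,E_2$. By Step 3, $\hat U_j\to U$ uniformly. This proves Theorem B. ∎

**Proof of Corollary C.** With $v'=v$, inequality (2.4) gives
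$$\|w(\tau)\|\le\exp\big(-(\lambda-\beta)\tau+\|\kappa\|_\infty\sqrt\tau\,|v|_2\big)\|w(0)\|.$$
Hence $\mathcal E$ is a single point, and (S) holds with $\tau$ large and $r$ small. Conditions (C) and (Z) are trivial. ∎

## 5. Proof of Theorem A

Throughout this section we assume (H) and (R$_2$).

### 5.1 Regularity and linearization

**Lemma 8.** *There is $C_\infty$ such that $\|u_v(t,y)\|_\infty\le C_\infty$ for all $t\ge1$, $y\in H$ and $|v|_2\le1$. In particular, $\mathcal E$ is bounded in $L^\infty$.*

*Proof.* We adapt the barrier argument of [15, Lemma 4.4]. By restarting, it suffices to treat $t=1$. For $s>0$,
$$-F(x,s)+g(x)+\sum_k\sigma_k(x,s)v_k(t)\le-\lambda_2s^{p-1}+\gamma(t)(1+s),\qquad\gamma=C(1+|v|).$$
For $\delta>0$ put
$$r(t)=e^{2\int_0^t\gamma}\Big(1+[\lambda_2(p-2)(t+\delta)]^{-1/(p-2)}\Big).$$
Then $\dot r\ge-\lambda_2r^{p-1}+\gamma(1+r)$.

The chain rule [15, Lemma 4.3] states that
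$$\tfrac12\tfrac d{dt}\|(u-r)_+\|^2=\langle\dot u,(u-r)_+\rangle-\dot r\int(u-r)_+.$$
Since $\langle Au,(u-r)_+\rangle\ge0$, the right side is at most $\gamma\|(u-r)_+\|^2$. As $\delta\to0$, we have $\|(y-r(0))_+\|\to0$, while $r(1)$ stays below a fixed constant. Gronwall's inequality now bounds $u(1)$ from above. The same argument applies to $-u$. ∎

Let $X=L^2\cap L^\infty$, and let $X_1=A^{-1}X$ with norm $\|Au\|_X$. The operator $A^{-1}$ is convolution with a positive kernel $G\in L^1$. So $X_1$ embeds continuously in $X$, in $V\cap L^p$ and in $C_b(\mathbb R^n)$.

If $u\in H$, $c\in L^\infty$ and $Au+cu=f\in X$, then $u\in X_1$ and
$$\|u\|_{X_1}\le C(\|c\|_\infty)\,(\|f\|_X+\|u\|).\tag{5.1}$$
To see this, iterate the inequality $|u|\le G*|f|+\|c\|_\infty G*|u|$ a total of $m$ times, where $4\alpha m>n$. By Plancherel's theorem $G^{*m}\in L^2$. This bounds $\|u\|_\infty$, and the equation then bounds $\|Au\|_X$.

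We have $g-F(\cdot,0)\in X$. Lemma 8, the mean value theorem and (5.1) therefore give
$$\mathcal E\subset X_1,\qquad\|a-e\|_{X_1}\le C\|a-e\|\quad(a,e\in\mathcal E).\tag{5.2}$$

For $e\in\mathcal E$ put $q_e=\partial_sF(\cdot,e)\in L^\infty$ and $L_e=A+q_e$. This operator is self-adjoint in $H$.

**Lemma 9.** *The essential spectrum of $L_e$ lies in $[\lambda,\infty)$.*

*Proof.* For $0<s\le1$, (1.2) gives $F(x,s)-F(x,-s)\ge-2\psi_1(x)/s$. By the mean value theorem and (R$_2$),
$$q_e\ge-\psi_1/s^2-Cs-C|e|.$$
So $\Omega_\delta=\{q_e<-\delta\}$ has finite measure for each $\delta>0$. By Rellich's theorem and the Sobolev and Hölder inequalities, $q_e1_{\Omega_\delta}A^{-1}$ is compact. By Weyl's theorem, $L_e$ has the same essential spectrum as $A+q_e1_{\Omega_\delta^c}\ge\lambda-\delta$. ∎

### 5.2 Stabilizability

We use the following Hautus condition.

**(Ha)** If $e\in\mathcal E$ and $\varphi\ne0$ is an eigenfunction of $L_e$ with nonpositive eigenvalue, then $\sigma(e)^*\varphi\ne0$.

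**Proposition 10.** *(Ha) implies (S).*

*Proof.* Fix $e$. By Lemma 9, the spectral projection $P_e$ of $L_e$ on $(-\infty,0]$ has finite rank, and the rest of the spectrum lies in $[\omega,\infty)$ for some $\omega>0$. Consider
$$\dot\zeta+L_e\zeta=\sigma(e)k,\qquad\zeta(1)=\zeta_1\in H.$$
By (Ha) and the finite-dimensional Hautus test, the projection of this system to $P_eH$ is controllable. So there is a control $k$ supported in $[1,2]$ with $|k|_2\le C\|\zeta_1\|$ and $P_e\zeta(2)=0$. Then $\|\zeta(t)\|\le Ce^{-\omega t}\|\zeta_1\|$ for $t\ge1$.

Let $y,y'\in B_H(e,r)$ and $|v|_2<r\le1$, and put $d=\|y'-y\|$. Take
$$\zeta_1=u_v(1,y')-u_v(1,y),\qquad v'=v+k.$$
Then $\|\zeta_1\|+|k|_2\le Cd$. Fix an integer $\tau\ge2$, independent of $r,y,y',v$, such that $\|\zeta(\tau)\|\le d/4$. Constants below may depend on $\tau$.

Put $u=u_v(\cdot,y)$, $\tilde u=u_{v'}(\cdot,y')$ and $w=\tilde u-u$. For small $r$ we have $|v'|_2\le Cr\le1$. By Lemmas 1(b) and 8, on $[1,\tau]$ both $u$ and $\tilde u$ are bounded by $C_\infty$ and lie within $Cr$ of $e$ in $H$. Also $\sup_{t\le\tau}\|w\|+\|w\|_{L^2(0,\tau;V)}\le Cd$.

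The function $w-\zeta$ vanishes at $t=1$ and solves $(\partial_t+L_e)(w-\zeta)=f_1+f_2$, where
$$f_1=q_ew-F(\cdot,\tilde u)+F(\cdot,u),\qquad f_2=(\sigma(\tilde u)-\sigma(u))v+(\sigma(\tilde u)-\sigma(e))k.$$
We have $\|f_2\|_{L^2(1,\tau;H)}\le Crd$ and $|f_1|\le C(|u-e|+|\tilde u-e|)|w|$.

Choose $\nu\in[2,\infty)$ so large that $V\subset L^{2\nu/(\nu-1)}$. By interpolation, $\|u-e\|_\nu+\|\tilde u-e\|_\nu\le Cr^{2/\nu}$. Hölder's inequality then gives $\|f_1\|_{V^*}\le Cr^{2/\nu}\|w\|_V$. The linear energy estimate yields
$$\|w(\tau)-\zeta(\tau)\|\le Cr^{2/\nu}d.$$
For small $r$ this is at most $d/4$, so $\|w(\tau)\|\le d/2$. ∎

### 5.3 The Sard property

The next proof follows the classical induction for Sard's theorem [9].

**Lemma 11.** *Let $O\subset\mathbb R^d$ be open, let $\Lambda:O\to\mathbb R^l$ be smooth, and put $Z=\Lambda^{-1}(0)$. Suppose $f:Z\to\mathbb R$ satisfies*
$$|f(\gamma(1))-f(\gamma(0))|\le C\operatorname{length}(\gamma)\max|\Lambda\circ\gamma|$$
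*for every $C^1$ curve $\gamma:[0,1]\to O$ with endpoints in $Z$. Then $f(Z)$ is null.*

*Proof.* We use induction on $d$. The case $d=0$ is trivial. Let $Z'\subset Z$ be the set where all derivatives of $\Lambda$ of order at most $d$ vanish.

Each point of $Z\setminus Z'$ lies on one of the smooth hypersurfaces $\{\partial^\iota\Lambda_i=0,\ \nabla\partial^\iota\Lambda_i\ne0\}$, where $|\iota|<d$. These hypersurfaces are covered by countably many smooth Lipschitz parametrizations defined on balls of $\mathbb R^{d-1}$. The pullbacks of $\Lambda$ and $f$ satisfy the hypothesis. So $f(Z\setminus Z')$ is null by induction.

Now divide a closed cube in $O$ into $k^d$ equal cubes. On a small cube that meets $Z'$, Taylor's formula gives $|\Lambda|\le Ck^{-d-1}$. Using line segments, we see that $f$ oscillates by at most $Ck^{-d-2}$ on the part of $Z$ in that cube. The image of the part of $Z'$ in the large cube thus has outer measure at most $Ck^{-2}$. Let $k\to\infty$, and cover $O$ by countably many cubes. ∎

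**Proposition 12.** *(R$_\infty$) and (S) imply (Z).*

*Proof.* Let $f$ be as in (Z) and fix $e\in\mathcal E$. By compactness, it suffices to show that $f$ maps some neighbourhood of $e$ in $\mathcal E$ to a null set.

*Reduction to finite dimensions.* Since $X$ is a Banach algebra, Taylor's formula and (R$_\infty$) show that $\mathcal R:X_1\to X$ is smooth. Its derivative at $e$ is $L_e$.

By Lemma 9 and (5.1), $\mathcal N=\ker L_e$ is a finite-dimensional subspace of $X_1$. Let $\Pi$ be the orthogonal projection onto it. Then $L_e+\Pi$ is invertible in $H$, and by (5.1) it is an isomorphism $X_1\to X$. Hence
$$u\mapsto\mathcal R(u)+\Pi(u-e)$$
is a smooth diffeomorphism from a neighbourhood of $e$ in $X_1$ onto a neighbourhood of $0$ in $X$.

Let $\Gamma$ be the restriction of its inverse to a small ball $O\subset\mathcal N$ around $0$. Put
$$\Lambda(\xi)=\mathcal R(\Gamma(\xi))=\xi-\Pi(\Gamma(\xi)-e)\in\mathcal N,\qquad Z=\Lambda^{-1}(0).$$
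Both $\Gamma$ and $\Lambda$ are smooth and Lipschitz on $O$. By (5.2), every equilibrium $a$ close to $e$ in $H$ equals $\Gamma(\Pi(a-e))$. So $\Gamma(Z)$ is a neighbourhood of $e$ in $\mathcal E$.

*The cost of following a curve.* Let $\gamma$ be a $C^1$ curve in $O$ of length $\ell>0$ with endpoints in $Z$. Put $\eta_0=\max\|\Lambda\circ\gamma\|$. Since $\Lambda$ is Lipschitz, $\eta_0\le C\ell$.

For $\eta>\eta_0$, divide $\gamma$ into $m\le1+\ell/\eta$ arcs of length at most $\eta$. Let $y_0,\dots,y_m$ be the images under $\Gamma$ of the division points, and let $\tau,r$ be the constants of (S) at $e$.

The constant path $y_i$ solves the equation with forcing $\mathcal R(y_i)$, whose norm is at most $\eta$. So (2.3) gives
$$\|u_0(\tau,y_i)-y_{i+1}\|\le\|u_0(\tau,y_i)-y_i\|+\|y_i-y_{i+1}\|\le C\eta.$$
Shrink $O$, independently of $\gamma$, so that $\Gamma(O)\subset B_H(e,r/2)$ and $C\sup_O\|\Lambda\|<r/4$. For $\eta$ close to $\eta_0$, Lemma 6(b) gives
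$$Q(y_0,y_m)\le Cm\eta^2\le C\eta(\eta+\ell).$$
Letting $\eta\downarrow\eta_0$, we get $Q(y_0,y_m)\le C\ell\eta_0$. The reversed curve gives the same bound for $Q(y_m,y_0)$. Lemma 11 therefore applies to $f\circ\Gamma$. ∎

### 5.4 Noise on a small ball

We use the unique continuation theorem of Ghosh, Salo and Uhlmann [6, Theorem 1.2]:

> If $0<\alpha<1$, $\varphi\in L^2(\mathbb R^n)$, and both $\varphi$ and $(-\Delta)^\alpha\varphi$ vanish in a nonempty open set, then $\varphi=0$.

**Lemma 13.** *Assume (N). For all $a,b\in\mathcal E$ and $\delta>0$ there is a control $v$ with $\|u_v(1,a)-b\|<\delta$.*

*Proof.* Fix $\eta>0$.

*A forcing supported in $B$.* The set $\{1_{B^c}A\chi:\chi\in C_c^\infty(B)\}$ is dense in $L^2(B^c)$. Indeed, extend by zero a function $\varphi$ orthogonal to this set. Then $\varphi=A\varphi=0$ in $B$, so $\varphi=0$. This is the duality argument behind the Runge approximation in [6].

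Put $\phi(t)=a+t(b-a)$ and $f=\dot\phi+\mathcal R(\phi)$. By (5.2), $f\in C([0,1];H)$. By density there is $\chi\in C_c^\infty((0,1)\times B)$ with
$$\|1_{B^c}(f+A\chi)\|_{L^2(0,1;H)}\le\eta.$$
The path $\tilde\phi=\phi+\chi$ joins $a$ to $b$. Its forcing $\tilde f=\partial_t\tilde\phi+\mathcal R(\tilde\phi)$ lies in $C([0,1];H)$. Because $F$ acts pointwise, $\tilde f=f+A\chi$ outside $B$. Thus $f_B=1_B\tilde f$ satisfies $\|\tilde f-f_B\|_{L^2(0,1;H)}\le\eta$.

*Realizing this forcing through $\sigma$.* Let $(\xi_i)$ be dense in $\ell^2$, and put $\Delta_i(t,u)=\|\sigma(u)\xi_i-f_B(t)\|$. By (N), the closure of the range of $\sigma(u)$ contains $L^2(B)$. So $\inf_i\Delta_i(t,u)=0$ for all $t$ and $u$.

Start with $t_0=0$ and $u(0)=a$. At time $t_j$ choose the least $i$ with $\Delta_i(t_j,u(t_j))<\eta$. Use the constant control $\xi_i$ until the first time $t_{j+1}$ at which $\Delta_i(t,u(t))=2\eta$, or until time $1$.

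This procedure reaches time $1$ in finitely many steps. Suppose instead that there are infinitely many steps, with $t_j\uparrow t_*\le1$. The forcing $\sigma(u)v$ is bounded in $H$ on $[0,t_*)$. Solving the equation with this forcing extends $u$ continuously to $t_*$. Choose $i_*$ with $\Delta_{i_*}(t_*,u(t_*))<\eta$. For large $j$, the index chosen at $t_j$ is at most $i_*$. The finitely many functions $\Delta_i(t,u(t))$ with $i\le i_*$ are uniformly continuous on $[0,t_*]$. They cannot increase by $\eta$ over intervals whose lengths tend to $0$, a contradiction.

We obtain a control $v$ with $\|\sigma(u)v-f_B\|\le2\eta$ on $[0,1]$. By (2.3), $\|u(1)-b\|\le C\eta$, where $C$ depends only on $\beta$. ∎

**Proof of Theorem A.** Suppose $L_e\varphi=\nu\varphi$ and $\sigma(e)^*\varphi=0$. By (N), $\varphi=0$ in $B$. The eigenvalue equation gives $(-\Delta)^\alpha\varphi=0$ in $B$, so $\varphi=0$. Thus (Ha) holds.

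Proposition 10 now gives (S). Lemmas 13 and 6(a) give (C), and Proposition 12 gives (Z). Theorem B proves the first assertion.

For the second assertion, let $\pi_m$ be the projection of $\ell^2$ onto the first $m$ coordinates. The truncated coefficient $\sigma(u)\pi_m$ satisfies (H) and (R$_\infty$), and $\mathcal E$ is unchanged. Let $Q^m$ be the corresponding quasipotential, which is nonincreasing in $m$. It suffices to check (Ha) and (C) for large $m$.

Suppose (Ha) fails for infinitely many $m$. Then there are $e_m\in\mathcal E$, $\nu_m\le0$ and unit vectors $\varphi_m$ with
$$L_{e_m}\varphi_m=\nu_m\varphi_m,\qquad\pi_m\sigma(e_m)^*\varphi_m=0.$$
The $\nu_m$ are bounded. Along a subsequence, $e_m\to e$ and $\nu_m\to\nu\le0$. By (5.2), $q_{e_m}\to q_e$ in $L^\infty$, so $(L_e-\nu)\varphi_m\to0$. Since $\nu$ is outside the essential spectrum, a further subsequence converges to a unit eigenfunction $\varphi$ of $L_e$. It satisfies $\sigma(e)^*\varphi=0$, a contradiction.

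So (Ha) holds for all $m\ge m_1$, for some $m_1$. Let $r_0$ be given by Lemma 6(a) for $Q^{m_1}$. The same $r_0$ works for every $Q^m$ with $m\ge m_1$.

Choose a finite $r_0$-net $(a_i)$ in $\mathcal E$. Lemma 13 gives controls $v_{ij}$ steering $a_i$ to within $r_0/2$ of $a_j$. By Lemma 1(b), for large $m$ all the controls $\pi_mv_{ij}$ steer $a_i$ to within $r_0$ of $a_j$. The triangle inequality now gives (C) for $Q^m$. ∎

**Remark.** Smoothness beyond (R$_2$) was used only for (Z), which is automatic when $\mathcal E$ is countable. In that case Theorem A holds with (R$_2$) in place of (R$_\infty$).

## 6. An example with uncountably many equivalence classes

Take $p=6$, $g=0$, and the noise from the example after Theorem A. Fix a nonzero function $0\le\chi\in C_c^\infty(\mathbb R^n)$.

The map $u\mapsto Au+u^5$ is a local diffeomorphism $X_1\to X$ at $0$. So there is a smooth curve $e_\theta\in X_1$, $|\theta|\le\theta_0$, with $e_0=0$ and
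$$Ae_\theta+e_\theta^5=\theta\chi.$$
At $\theta=0$ we have $\partial_\theta e_\theta=G*\chi>0$. After decreasing $\theta_0$, we may assume $\partial_\theta e_\theta\ge c>0$ on $\operatorname{supp}\chi$. For $x\in\operatorname{supp}\chi$, let $\Theta(x,\cdot)$ be the inverse of $\theta\mapsto e_\theta(x)$.

Let $\mathsf K\subset(-\theta_0,\theta_0)$ be a Cantor set, and let $\omega\ge0$ be a smooth function with zero set $\mathsf K$. Choose $\zeta\in C_c^\infty(-\theta_0,\theta_0)$ equal to $\theta-\omega(\theta)$ on the convex hull of $\mathsf K$. Define
$$F(x,s)=s^5-\chi(x)\,\zeta(\Theta(x,s)),$$
where the last term is $0$ wherever $\Theta$ is undefined. This term is continuous and compactly supported, and all its $s$-derivatives are bounded. Hence Theorem A applies.

On the convex hull of $\mathsf K$,
$$\mathcal R(e_\theta)=\omega(\theta)\chi,\qquad\tfrac d{d\theta}\Phi(e_\theta)=\omega(\theta)(\chi,\partial_\theta e_\theta).$$
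So $e_\theta\in\mathcal E$ for every $\theta\in\mathsf K$. Since $\mathsf K$ contains no interval, $\Phi(e_\theta)$ is strictly increasing in $\theta$ on this hull.

By (2.5), $\Phi(u_v(T,a))\le\Phi(a)+C\mathcal A(v)$ for $a\in\mathcal E$, $|v|_2\le1$ and all $T$. Since $\Phi$ is lower semicontinuous, $Q(a,b)=0$ forces $\Phi(b)\le\Phi(a)$. Therefore $Q(e_\theta,e_{\theta'})>0$ whenever $\theta<\theta'$ in $\mathsf K$.

These uncountably many equilibria are pairwise inequivalent. The finiteness hypotheses of [5, 8, 10] fail, as do the single-equilibrium hypotheses of [1, 7, 15].
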